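\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setenumerate{font=\upshape,label=(\roman*),itemsep=0.1cm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Conformally flat contact metrics on closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

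\begin{document}

\begin{abstract}
We construct closed conformally flat contact metric 3-manifolds whose curvature is not constant, which settles the closed three-dimensional case of a problem of Blair. Such metrics exist on every connected sum of lens spaces and copies of $\Sph^1\times\Sph^2$, and on the product of any closed oriented surface with a circle. The conformal class of the round 3-sphere contains infinitely many of them. We also prove that a closed oriented conformally flat 3-manifold is conformal to a contact metric manifold whenever it has a non-trivial conformal circle action with a fixed point. Each of these metrics comes from a solution of $\curl B=|B|B$ without zeros.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected oriented 3-manifold. A Riemannian metric $\hat g$ on $M$ is a \emph{contact metric} if there is a 1-form $\eta$ such that
\begin{equation}\label{eq-contact-metric}
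    |\eta|_{\hat g}=1, \qquad *_{\hat g}\,\diff\eta=2\eta .
\end{equation}
Then $\eta$ is a contact form, and $\hat g$ is an associated metric for $\eta$ in the sense of \cite{Blair,CH}. Suppose that $\hat g$ is required to be conformal to a given metric $g$. In terms of $\alpha=2\eta$, the conditions \eqref{eq-contact-metric} become $\hat g=\frac14|\alpha|_g^2\,g$ and
\begin{equation}\label{eq-main}
    *_g\,\diff\alpha=|\alpha|_g\,\alpha .
\end{equation}
This equation is conformally invariant, and the contact metrics in the class $[g]$ are exactly those which arise from its smooth \emph{nowhere vanishing} solutions.

The round sphere and the flat torus are contact metric manifolds, and $0$ and $1$ are the only possible values of constant curvature in dimension three \cite{BS}. Blair posed the problem of whether there are conformally flat contact metric manifolds of non-constant curvature, see \cite[Chapter 7]{Blair} and the survey \cite{BlairSurvey}. Most of the work on this problem consists of rigidity theorems. Conformal flatness forces constant curvature if the Reeb field is Killing, as shown by Tanno \cite{Tanno}, or if the Ricci operator commutes with the almost contact structure, as shown by Blair and Koufogiorgos \cite{BK}. Further results of this kind are due to Calvaruso, Perrone and Vanhecke \cite{CPV} in dimension three, and to Gouli-Andreou and Tsolakidou \cite{GT} in higher dimensions. In the opposite direction, Blair related the three-dimensional problem to \eqref{eq-main}, written as $\curl B=|B|B$, and obtained examples from cylindrically symmetric solutions in Euclidean space \cite[Chapter 7]{Blair}. These examples are not compact, and we are not aware of any closed example in the literature.

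On closed manifolds, \eqref{eq-main} has been approached through the sharp Sobolev inequality for the curl operator and the optimization of its first eigenvalue, by Frank and Loss \cite{FL}, Enciso, Gerner and Peralta-Salas \cite{EGP}, and Wang and Zhang \cite{WZ1,WZ2}. In particular, it is shown in \cite{WZ2} that \eqref{eq-main}, there called the curl--Yamabe equation, has a least energy solution when a strict inequality of Aubin type holds. This does not by itself produce a contact metric, since the solution may have zeros. For the linear equation $*\diff\alpha=\lambda\alpha$, Peralta-Salas and Slobodeanu \cite{PS} found nowhere vanishing solutions with overtwisted kernel on the round sphere and the flat torus. Their forms do not have constant length. Indeed, by a theorem of Gluck and Gu \cite{GG}, the round metric itself is associated only to the standard contact form, up to isometry.

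Our main result is that closed examples exist in many topological types.

\begin{theorem}\label{thm-topology}
Let $M$ be one of the following:
\begin{enumerate}
    \item $\Sph^3$, or a connected sum of finitely many lens spaces and copies of $\Sph^1\times\Sph^2$;
    \item the product of a closed oriented surface of any genus with $\Sph^1$.
\end{enumerate}
Then $M$ carries a smooth conformally flat contact metric which does not have constant curvature. If $M$ is neither $\Sph^3$ nor a lens space, the contact structure can be chosen to be tight.
\end{theorem}

This follows from two existence theorems in a prescribed conformal class.

\begin{theorem}\label{thm-class}
Let $(M,g)$ be a closed oriented conformally flat 3-manifold. Then $[g]$ contains a contact metric in each of the following cases.
\begin{enumerate}
    \item There is a non-trivial circle action on $M$ which preserves $[g]$ and has a fixed point.
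    \item $(M,g)$ is a Riemannian product $S\times\Sph^1$, where $S$ is a closed surface of constant curvature with an isometric reflection whose fixed set separates $S$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-sphere}
The conformal class of the round metric on $\Sph^3$, or on any lens space, contains a sequence of contact metrics whose volumes tend to infinity. None of them has constant curvature, and their contact structures are overtwisted.
\end{theorem}

We outline the construction. The ansatz for Theorem \ref{thm-class}, derived in \S\ref{sec-ansatz}, consists of:
\begin{itemize}[itemsep=0.1cm]
    \item A surface or orbifold $\Sigma$ of constant curvature, such that $g$ is locally conformal to $g_\Sigma+\diff\theta^2$ away from the fixed points of the circle action. In case (i), $\Sigma$ is hyperbolic and the fixed points form its boundary at infinity.
    \item A function $h:\Sigma\to\R$, which determines the form
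    \begin{equation}\label{eq-ansatz}
        \alpha=h\,\diff\theta-f^{-1}\star\diff h, \qquad\text{where}\quad f^2=\tfrac12\Big(h^2+\sqrt{h^4+4|\nabla h|^2}\Big),\quad f\geq0 .
    \end{equation}
\end{itemize}
Here $\star$ is the Hodge star of $\Sigma$. Equation \eqref{eq-main} then becomes
\begin{equation}\label{eq-reduced}
    \Div\big(f^{-1}\nabla h\big)+fh=0 .
\end{equation}
Reductions of this type are classical for force-free magnetic fields. The hyperbolic plane was recently used by Mederski \cite{Mederski} to describe axisymmetric extremals of the curl--Sobolev quotient on $\R^3$.

Unlike the system \eqref{eq-main}, the scalar equation \eqref{eq-reduced} has a maximum principle, and this allows us to exclude zeros. In \S\ref{sec-reduced} we find a positive solution by a mountain pass argument, in which the possible loss of compactness at infinity is ruled out by summing over the fundamental group. In \S\ref{sec-torus} we impose a second circle symmetry and prove Theorem \ref{thm-sphere} by shooting. In \S\ref{sec-lifting} we determine the rate at which $h$ vanishes at the boundary of $\Sigma$, where \eqref{eq-reduced} degenerates. It is exactly the rate needed for $\alpha$ to extend to $M$ without zeros.

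\section{\texorpdfstring{$\Sph^1$}{S1}-ansatz in conformally flat geometry}
\label{sec-ansatz}

\subsection{General facts about bounded solutions}

If $g$ is replaced by $\lambda^2g$, then both sides of \eqref{eq-main} are multiplied by $\lambda^{-1}$. Local questions on a conformally flat manifold may therefore be studied in $\R^3$. We will use the following identity for vectors $V,W$ in a Euclidean space:
\begin{equation}\label{eq-monotone}
    (|V|V-|W|W)\cdot(V-W)=\tfrac12(|V|+|W|)\big(|V-W|^2+(|V|-|W|)^2\big)\geq\tfrac12|V-W|^3 .
\end{equation}
The proof of the next lemma is the usual comparison with $p$-harmonic functions.

\begin{lemma}\label{lem-regularity}
Let $(U,g)$ be an oriented conformally flat 3-manifold, and let $F\subset U$ be a closed one-dimensional submanifold, possibly empty. Suppose that $\alpha\in L^\infty_{\mathrm{loc}}(U)$ solves \eqref{eq-main} on $U\setminus F$ in the sense of distributions. Then $\alpha$ is a continuous solution on $U$, and it is smooth wherever it is non-zero.
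\end{lemma}

\begin{proof}
We work in a ball of $\R^3$ and regard $\alpha$ as a vector field. There are cut-off functions $\chi_\epsilon$ which vanish near $F$, equal $1$ outside its $\epsilon$-neighbourhood, and satisfy $\int|\nabla\chi_\epsilon|=O(\epsilon)$ locally. Hence $\curl\alpha=|\alpha|\alpha$ holds across $F$, and so does $\Div(|\alpha|\alpha)=0$.

Apply the Helmholtz decomposition to the product of $\alpha$ with a cut-off function. Since $\curl\alpha$ is bounded, we obtain locally
\[
    \alpha=\nabla u+\beta, \qquad \beta\in W^{1,6}\subset C^{0,1/2},
\]
with $u$ Lipschitz. On a small ball $B_r=B_r(y_0)$, put $u_0(y)=u(y)+\beta(y_0)\cdot y$, so that $|\alpha-\nabla u_0|\leq Cr^{1/2}$. Let $v$ minimize $\int_{B_r}|\nabla v|^3$ among functions with the boundary values of $u_0$. Then $\int_{B_r}|\nabla v|^3\leq Cr^3$ and $\Div(|\nabla v|\nabla v)=0$. Testing the equations for $\alpha$ and $v$ with $u_0-v$ and using \eqref{eq-monotone}, we get
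\[
    \frac12\int_{B_r}|\alpha-\nabla v|^3\leq\int_{B_r}\big(|\alpha|\alpha-|\nabla v|\nabla v\big)\cdot(\alpha-\nabla u_0)\leq Cr^{7/2}.
\]
The interior $C^{1,\sigma}$ estimate for 3-harmonic functions \cite{Uraltseva,Tolksdorf} gives $\osc_{B_t}\nabla v\leq C(t/r)^\sigma$ for $t\leq r/2$, with some $\sigma>0$. For $t=r^{9/8}$ it follows that
\[
    t^{-3}\int_{B_t}|\alpha-\nabla v(y_0)|^3\leq C\big(r^{1/8}+r^{3\sigma/8}\big).
\]
The constants are locally uniform in $y_0$, so $\alpha$ is H\"older continuous by Campanato's criterion.

Now suppose that $\alpha\in C^{k,\tau}$, with $k\geq0$ and $0<\tau<1$, near a point where $\alpha\neq0$. Repeating the decomposition there gives $\beta,u\in C^{k+1,\tau}$. The equation $\Div(|\nabla u+\beta|(\nabla u+\beta))=0$ is uniformly elliptic near this point, so difference quotients and Schauder estimates give $u\in C^{k+2,\tau}$. Thus $\alpha\in C^{k+1,\tau}$, and smoothness follows by induction.
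\end{proof}

\subsection{Base surface}
\label{subsec-base}

Let $(M,g)$ be as in Theorem \ref{thm-class} (i). We may assume that the action is effective and, after averaging in the conformal class, that it preserves $g$. Let $Z$ be its generator, of period $2\pi$. The fixed set $F$ is a non-empty finite union of circles. We put
\[
    x=|Z|_g, \qquad M_0=M\setminus F, \qquad g_0=x^{-2}g, \qquad \Sigma=(M_0,g_0)/\Sph^1 .
\]
By a \emph{funnel} we mean $(0,\infty)\times\R/\ell\Z$ with the metric $\diff\rho^2+\cosh^2\!\rho\,\diff t^2$.

\begin{lemma}\label{lem-base}
The triple $(M_0,g_0,Z)$ is locally isomorphic to $(\Hyp^2\times\R,\,g_{\Hyp^2}+\diff\theta^2,\,\partial_\theta)$, and $\Sigma=\Hyp^2/\Gamma$ for a Fuchsian group $\Gamma$. If $\Gamma$ is infinite, then $\Sigma$ is the union of a compact set and one funnel for each component of $F$. On each end of $\Sigma$,
\begin{equation}\label{eq-x-rho}
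    C^{-1}e^{-\rho}\leq x\leq Ce^{-\rho},
\end{equation}
where for finite $\Gamma$ we let $\rho$ be the distance from a fixed point of $\Gamma$.
\end{lemma}

\begin{proof}
Take a conformal chart into $\Sph^3$ near a point of $F$. By Liouville's theorem, $Z$ generates in this chart a circle of M\"obius transformations with a fixed point. Such a group is conjugate to the group of rotations about a great circle $K\subset\Sph^3$. By analytic continuation, a developing map of $M$ sends $Z$ to the rotation field $\partial_\theta$ everywhere. In cylindrical coordinates $(\varrho,z,\theta)$ on $\Sph^3\setminus K\subset\R^3$, the conformal metric for which $\partial_\theta$ has unit length is
\[
    \varrho^{-2}(\diff\varrho^2+\diff z^2)+\diff\theta^2 .
\]
This identifies $\Sph^3\setminus K$ with $\Hyp^2\times\Sph^1$ and proves the first claim.

Let $d$ be the $g$-distance from $F$. Then $x=d+O(d^2)$, so the $g_0$-distance from a fixed point of $M_0$ is $-\log d+O(1)$. Hence $\Sigma$ is a complete oriented hyperbolic orbifold, and \eqref{eq-x-rho} holds with $\rho$ replaced by the distance from any compact set. There are finitely many cone points, and one annular end for each component of $F$. Thus $\Sigma=\Hyp^2/\Gamma$ with $\Gamma$ finitely generated. Every end has infinite area, because $x^{-3}$ is not integrable near any component of $F$. So $\Sigma$ has no cusps, and for infinite $\Gamma$ all its ends are funnels \cite[Chapter 2]{Borthwick}.
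\end{proof}

\subsection{Invariant forms}

Consider a metric which is locally $g_\Sigma+\diff\theta^2$, oriented by $\mathrm{vol}_\Sigma\wedge\diff\theta$. In the setting of \S\ref{subsec-base}, the form $\diff\theta=g_0(Z,\cdot)$ is defined on all of $M_0$. A function on an orbifold is called smooth if its local lifts are smooth.

The function $f$ in \eqref{eq-ansatz} satisfies
\begin{equation}\label{eq-f}
    f^4-h^2f^2=|\nabla h|^2 .
\end{equation}
Therefore the form $\alpha$ in \eqref{eq-ansatz} has length $f$. Here $f^{-1}\diff h$ is understood to be zero where $f=0$. Moreover,
\[
    *\diff\alpha=-\star\diff h-\Div(f^{-1}\nabla h)\,\diff\theta, \qquad |\alpha|\,\alpha=-\star\diff h+fh\,\diff\theta .
\]
Thus $\alpha$ solves \eqref{eq-main} if and only if $h$ solves \eqref{eq-reduced}, both in the classical and in the weak sense. The zeros of $\alpha$ lie over the points where $h$ and $\nabla h$ both vanish.

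\section{The reduced equation}
\label{sec-reduced}

\subsection{The Lagrangian}

For $h\in\R$ and $p\in\R^2$, define $f=f(h,p)$ by \eqref{eq-ansatz} with $p$ in place of $\nabla h$, and put $X(h,p)=p/f$. Then $f$ and $X$ are continuous, and
\begin{equation}\label{eq-f-bounds}
    \max\{h^2,|p|\}\leq f^2\leq h^2+|p|, \qquad f^2=h^2+|X|^2, \qquad |X|\leq|p|^{1/2}.
\end{equation}
We introduce the Lagrangian
\begin{equation}\label{eq-L}
    L(h,p)=\inf_{\phi>0}\left(\frac{|p|^2}{2\phi}-\frac{\phi h^2}{2}+\frac{\phi^3}{6}\right)=\frac23f^3-fh^2 .
\end{equation}
For $(h,p)\neq(0,0)$ the infimum is attained exactly at $\phi=f$, by \eqref{eq-f}. It follows that $L$ is of class $C^1$, with
\[
    \partial_pL=X, \qquad \partial_hL=-fh .
\]
So \eqref{eq-reduced} is the Euler--Lagrange equation of $L$. Young's inequality $fh^2\leq\frac13f^3+\frac23|h|^3$ gives the first of the bounds
\begin{equation}\label{eq-L-bounds}
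    \tfrac13|p|^{3/2}-\tfrac23|h|^3\leq L(h,p)\leq\tfrac23|p|^{3/2}-\tfrac13|h|^3 ,
\end{equation}
and the second follows from $L(h,0)=-\frac13|h|^3$ and $|\partial_pL|\leq|p|^{1/2}$.

\subsection{Interior estimates}

In the next lemma the surface is $\Hyp^2$ or a closed surface, and the constants may depend on it. Solutions on $\Hyp^2/\Gamma$ are treated by lifting them to $\Hyp^2$.

\begin{lemma}\label{lem-interior}
Let $h\in W^{1,3/2}_{\mathrm{loc}}(\Omega)$ be a weak solution of \eqref{eq-reduced} on a connected open set $\Omega$.
\begin{enumerate}
    \item The function $h$ is continuous. On a hyperbolic unit disc $B_1\Subset\Omega$,
    \[
        \sup_{B_{1/2}}|h|\leq C\|h\|_{L^{3/2}(B_1)},
    \]
    where $C$ depends only on an upper bound for $\|h\|_{L^3(B_1)}$.
    \item If $h\geq0$ and $h\not\equiv0$, then $h$ is positive and smooth, and
    \begin{equation}\label{eq-nondiv}
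        \mathcal Ah:=\Delta h-(1-\mu)\nabla^2h(\nu,\nu)=-\mu f^2h, \qquad \mu=\frac{f^2}{2f^2-h^2}\in\big[\tfrac12,1\big].
    \end{equation}
    Here $\nu=\nabla h/|\nabla h|$, and $\mu=1$ where $\nabla h=0$.
    \item In the situation of {\normalfont(ii)}, if $B_r(y)\subset\Omega$ and $r\leq1$, then
    \[
        |\nabla h(y)|\leq Cr^{-1}\sup_{B_r(y)}h,
    \]
    where $C$ depends only on an upper bound for $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-f-bounds} and Young's inequality,
\[
    |X|\leq|p|^{1/2}, \qquad p\cdot X\geq\tfrac23|p|^{3/2}-\tfrac23\,b_0|h|^{3/2}, \qquad |fh|\leq b_1|p|^{1/2}+b_0|h|^{1/2},
\]
where $b_1=|h|\in L^3_{\mathrm{loc}}$ and $b_0=|h|^{3/2}\in L^2_{\mathrm{loc}}$. These are Serrin's structure conditions with exponent $3/2$ in dimension two, which require $b_1\in L^q$ for some $q>2$ and $b_0\in L^q$ for some $q>4/3$. The local boundedness, H\"older continuity and Harnack inequality proved in \cite{Serrin} give (i) and the positivity in (ii).

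On a set where $h$ lies between two positive constants, $X(h,p)$ is smooth and $f$ is comparable to $(1+|p|)^{1/2}$. The eigenvalues of $\partial_pX$ are $1/f$ and $\mu/f$, and $|\partial_hX|\leq|p|/f^2$. Thus the equation has the ellipticity and growth of the non-degenerate $3/2$-Laplacian. By \cite{Tolksdorf}, $h$ has a H\"older continuous gradient, and it is then smooth by Schauder theory. Differentiating \eqref{eq-f} gives
\[
    \diff\log f=\frac{\nabla^2h(\nabla h,\cdot)+f^2h\,\diff h}{f^2(2f^2-h^2)} .
\]
Substituting this into $\Delta h-\nabla\log f\cdot\nabla h+f^2h=0$ yields \eqref{eq-nondiv}.

From now on we regard $\mathcal A$ as a linear operator whose coefficients are determined by $h$. It is uniformly elliptic. Since $f^2=h^2+f^{-2}|\nabla h|^2$, we can write \eqref{eq-nondiv} as
\begin{equation}\label{eq-linear}
    \mathcal Ah+b\cdot\nabla h+\mu h^2\cdot h=0, \qquad b=\mu hf^{-2}\nabla h, \qquad |b|\leq h .
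\end{equation}
Now (iii) is the interior gradient estimate for uniformly elliptic linear equations with bounded coefficients in two variables \cite[\S12.2]{GilbargTrudinger}.
\end{proof}

\subsection{Positive solutions}

In this subsection $\Sigma$ is connected and of one of two types:
\begin{itemize}[itemsep=0.1cm]
    \item \emph{compact type}: a compact domain with non-empty smooth boundary in a closed surface;
    \item \emph{funnel type}: $\Hyp^2/\Gamma$ as in Lemma \ref{lem-base}, with $\Gamma$ infinite.
\end{itemize}
On the space $\mathcal E=W^{1,3/2}_0(\Sigma)$ we consider the functional
\[
    J(h)=\int_\Sigma L(h^+,\nabla h), \qquad h^+=\max\{h,0\}.
\]

\begin{proposition}\label{prop-existence}
Equation \eqref{eq-reduced} has a solution $h\in\mathcal E$ which is positive and smooth in the interior of $\Sigma$. It satisfies
\begin{equation}\label{eq-energy}
    \frac16\int_\Sigma f^3\leq\sup_{t\geq0}J(tw) \qquad\text{for every } w\in\mathcal E\setminus\{0\} \text{ with } w\geq0 .
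\end{equation}
\end{proposition}

We prove this in three steps.

\subsubsection{The mountain pass}
In a funnel we have $\Div\partial_\rho=\tanh\rho\geq\frac34$ for $\rho\geq1$. Integrate $\Div(|h|^{3/2}\partial_\rho)$ over $\{\rho>R\}$ and note that the boundary term is non-positive. H\"older's inequality then gives
\begin{equation}\label{eq-hardy}
    \|h\|_{L^{3/2}(\rho>R)}\leq2\|\nabla h\|_{L^{3/2}(\rho>R)} \qquad (R\geq1,\ h\in\mathcal E).
\end{equation}
Together with the Poincar\'e inequality on compact sets, this shows that $\|h\|=\|\nabla h\|_{L^{3/2}}$ is an equivalent norm on $\mathcal E$ for both types of $\Sigma$.

In the funnel case, cover $\Sigma$ with bounded overlap by one compact smooth domain and a family of embedded hyperbolic unit discs. In the compact case, use the single set $\Sigma$. Summing the Sobolev inequality over the sets $B$ of this cover, we obtain
\begin{equation}\label{eq-lions}
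    \int_\Sigma|h|^3\leq C\|h\|^{3/2}\sup_B\|h\|^{3/2}_{L^3(B)}\leq C\|h\|^3 .
\end{equation}
By \eqref{eq-f-bounds} and \eqref{eq-lions}, $J$ is of class $C^1$. By \eqref{eq-L-bounds}, we have $J(h)\geq\frac13\|h\|^{3/2}-C\|h\|^3$, and $J(tw)\to-\infty$ as $t\to\infty$ for every non-zero $w\geq0$.

Let $c$ be the infimum of $\max J$ over all paths from $0$ to $\{J<0\}$. Then
\begin{equation}\label{eq-level}
    0<c\leq\sup_{t\geq0}J(tw)
\end{equation}
for all such $w$. The mountain pass theorem \cite{AR}, in its version without a compactness condition, provides $h_n\in\mathcal E$ with $J(h_n)\to c$ and $J'(h_n)\to0$. Write $f_n=f(h_n^+,\nabla h_n)$ and $X_n=X(h_n^+,\nabla h_n)$. Then
\[
    J'(h_n)h_n=\int_\Sigma\big(f_n^3-2f_n(h_n^+)^2\big), \qquad J(h_n)-\frac12J'(h_n)h_n=\frac16\int_\Sigma f_n^3\geq\frac16\|h_n\|^{3/2}.
\]
Hence $h_n$ is bounded in $\mathcal E$, $\int f_n^3\to6c$ and $\int f_n(h_n^+)^2\to3c$. In particular, $\|h_n^+\|_{L^3}$ stays away from zero. By \eqref{eq-lions}, there are sets $B_n$ of the cover for which $\|h_n^+\|_{L^3(B_n)}$ stays away from zero.

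\subsubsection{Passing to the limit}
After passing to a subsequence, one of two cases occurs. If $B_n$ does not depend on $n$, we put $\Sigma_\infty=\Sigma$. Otherwise the centres of the discs $B_n$ go to infinity in a funnel. In that case we put $\Sigma_\infty=\Hyp^2$ and pull $h_n$ back by a covering map which sends the origin to the centre of $B_n$. These maps are injective on discs whose radii tend to infinity.

In both cases a subsequence converges to some $h\in W_0^{1,3/2}(\Sigma_\infty)$ with $h^+\not\equiv0$. The convergence holds weakly in $W^{1,3/2}$ and strongly in $L^3$ on compact sets, and almost everywhere.

Let $\chi\geq0$ be a cut-off function, and put $X_n'=X(h_n^+,\nabla h)$. By \eqref{eq-f-bounds} and dominated convergence, $X_n'\to X(h^+,\nabla h)$ in $L^3$. Applying $J'(h_n)$ to $\chi(h_n-h)$, we therefore find
\[
    \int\chi\,(X_n-X_n')\cdot(\nabla h_n-\nabla h)\to0 .
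\]
Since $p=(h^2+|X|^2)^{1/2}X$, we may use \eqref{eq-monotone} with $V=(X_n,h_n^+)$ and $W=(X_n',h_n^+)$. It shows that the integrand is at least $\frac12\chi|X_n-X_n'|^3$. Thus $X_n\to X(h^+,\nabla h)$ and $f_n\to f:=f(h^+,\nabla h)$ in $L^3_{\mathrm{loc}}$. Consequently $\Div X(h^+,\nabla h)+fh^+=0$ holds weakly, and
\begin{equation}\label{eq-limit-energy}
    \frac16\int_{\Sigma_\infty}f^3\leq c .
\end{equation}
Testing the equation with $\min\{h,0\}$ shows that $h\geq0$. By Lemma \ref{lem-interior}, $h$ is a positive smooth solution of \eqref{eq-reduced} in the interior of $\Sigma_\infty$. In view of \eqref{eq-level}, it only remains to exclude the second case.

\subsubsection{No escape to infinity}
Suppose that $\Sigma_\infty=\Hyp^2$. For $\gamma\in\Gamma$ write $h_\gamma=h\circ\gamma$ and $f_\gamma=f\circ\gamma$, and define functions on $\Sigma=\Hyp^2/\Gamma$ by
\[
    \tilde h=\Big(\sum_\gamma h_\gamma^2\Big)^{1/2}, \qquad \tilde f=\sup_\gamma f_\gamma .
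\]
The Cauchy--Schwarz inequality, applied first to finite sums, gives $|\nabla\tilde h|^2\leq\sum_\gamma|\nabla h_\gamma|^2$. Since the $\ell^2$-norm is bounded by the $\ell^{3/2}$-norm, $\tilde h$ belongs to $W^{1,3/2}(\Sigma)$. This space equals $\mathcal E$ because $\Sigma$ is complete. As $f>0$ and $\Gamma$ is non-trivial, we also have $0<\tilde f^3<\sum_\gamma f_\gamma^3<\infty$ almost everywhere.

We now take $\phi=\tilde f$ in \eqref{eq-L} and use $\tilde f\geq f_\gamma$. For every $t\geq0$ this gives
\[
    L(t\tilde h,t\nabla\tilde h)\leq\frac{t^2}{2}\sum_\gamma\left(\frac{|\nabla h_\gamma|^2}{f_\gamma}-f_\gamma h_\gamma^2\right)+\frac{\tilde f^3}{6}.
\]
The integral of the sum over $\Sigma$ equals $\int_{\Hyp^2}(f^{-1}|\nabla h|^2-fh^2)$, which is zero by \eqref{eq-reduced}. From \eqref{eq-level} and \eqref{eq-limit-energy} we conclude that
\[
    c\leq\sup_{t\geq0}J(t\tilde h)\leq\frac16\int_\Sigma\tilde f^3<\frac16\int_{\Hyp^2}f^3\leq c .
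\]
This contradiction proves Proposition \ref{prop-existence}.

\section{Solutions with torus symmetry}
\label{sec-torus}

Here we prove Theorem \ref{thm-sphere}. Write the round metric as
\[
    g=\diff r^2+\sin^2\!r\,\diff\varphi^2+\cos^2\!r\,\diff\theta^2, \qquad 0\leq r\leq\pi/2,
\]
with the orientation $\diff r\wedge\diff\varphi\wedge\diff\theta$. For a $\T^2$-invariant form
\[
    \alpha=u(r)\sin r\,\diff\varphi+v(r)\cos r\,\diff\theta,
\]
equation \eqref{eq-main} reads
\begin{equation}\label{eq-uv}
    u'+u\cot r=Av, \qquad v'-v\tan r=-Au, \qquad A=|\alpha|_g=\sqrt{u^2+v^2}.
\end{equation}

\subsection{Initial data and polar form}

For $a>0$, we solve \eqref{eq-uv} with $u(0)=0$ and $v(0)=a$. The contraction principle applies on a short interval to
\begin{equation}\label{eq-integral}
    u(r)=\frac{1}{\sin r}\int_0^rAv\sin t\,\diff t, \qquad v(r)=\frac{1}{\cos r}\left(a-\int_0^rAu\cos t\,\diff t\right).
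\end{equation}
It gives a unique solution, which depends continuously on $a$. Set $u=A\sin\psi$ and $v=A\cos\psi$, with $\psi(0)=0$. Then \eqref{eq-uv} becomes
\begin{equation}\label{eq-polar}
    \frac{A'}{A}=\cos^2\!\psi\tan r-\sin^2\!\psi\cot r, \qquad \psi'=A-\frac{\sin2\psi}{\sin2r}.
\end{equation}
The first equation shows that $A\sin r$ is non-decreasing and $A\cos r$ is non-increasing. Hence the solution exists on $[0,\pi/2)$, with $A>0$. We also have $\psi>0$ for $r>0$, because $u>0$ initially and $\psi'>0$ whenever $\psi=0$. The choice $a=2$ gives $A\equiv2$ and $\psi=r$, which is twice the standard contact form.

\begin{lemma}\label{lem-winding}
We have $\psi(\pi/4)\to\infty$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Let $a\geq2$, $r_0=1/(8a)$ and $Q=A\sin r$. On $[0,r_0]$ we have $A\leq a/\cos r\leq2a$, so \eqref{eq-integral} gives $v(r_0)\geq a/2$. Therefore
\begin{equation}\label{eq-Q}
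    Q(r)\geq Q(r_0)\geq\tfrac1{32} \qquad\text{for } r\geq r_0 .
\end{equation}
Use the variable $s=\log\tan r$, and put $s_0=\log\tan r_0$. Then $r=\pi/4$ corresponds to $s=0$, and
\[
    \dot Q=Q\cos^2\!\psi, \qquad \dot\psi=Q\cos r-\sin\psi\cos\psi .
\]
Suppose that $Q\leq1$ on an interval $[s_0,s_0+T]\subset[s_0,0]$. By the first equation, $\int\cos^2\!\psi\,\diff s\leq\log32$ on this interval. By the second,
\[
    \frac{\diff}{\diff s}(\sin\psi\cos\psi)=(2\cos^2\!\psi-1)(Q\cos r-\sin\psi\cos\psi)\leq-\tfrac1{64}+3|\cos\psi| .
\]
Integrating, we get $T/64\leq1+3\sqrt{T\log32}$. Hence $T<T_0$ for an absolute constant $T_0$.

For large $a$ it follows that $Q>1$ on $[s_0+T_0,0]$. There $\dot\psi\geq\frac1{\sqrt2}-\frac12>\frac15$, and so $\psi(\pi/4)\geq(|s_0|-T_0)/5$. This tends to infinity with $a$.
\end{proof}

\subsection{Closing the solutions}

Let $k\geq1$ be an integer. Since $\psi(\pi/4)=\pi/4$ for $a=2$, Lemma \ref{lem-winding} and continuity give $a_k>2$ for which
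\[
    \psi(\pi/4)=\frac\pi4+\frac{k\pi}2 ,
\]
and necessarily $a_k\to\infty$. The system \eqref{eq-polar} is invariant under
\[
    \big(A(r),\psi(r)\big)\mapsto\big(A(\tfrac\pi2-r),\ \tfrac\pi2+k\pi-\psi(\tfrac\pi2-r)\big).
\]
This transformation fixes the data at $r=\pi/4$, so it fixes the solution. Thus $A\to a_k$ and $\psi\to\frac\pi2+k\pi$ as $r\to\pi/2$. The resulting form $\alpha_k$ has length bounded above and below by positive constants. By Lemma \ref{lem-regularity}, it extends smoothly and without zeros across the circles $r=0$ and $r=\pi/2$.

So $\hat g_k=\frac14A^2g$ is a contact metric on $\Sph^3$. It has the following properties.
\begin{itemize}[itemsep=0.1cm]
    \item \emph{The volumes are unbounded.} By \eqref{eq-Q},
    \[
        \mathrm{vol}(\hat g_k)=\frac{\pi^2}{2}\int_0^{\pi/2}A^3\sin r\cos r\,\diff r\geq\frac{\pi^2}{2\cdot32^3}\int_{1/(8a_k)}^{\pi/4}\frac{\cos r}{\sin^2r}\,\diff r\to\infty .
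    \]
    \item \emph{The contact structure is overtwisted.} There is $r_*\in(0,\pi/2)$ with $\psi(r_*)=\pi$. The disc $D=\{r\leq r_*,\ \theta=0\}$ is tangent to $\ker\alpha_k$ along its boundary.
    \item \emph{The curvature is not constant.} Otherwise $\hat g_k$ would be a constant multiple of a M\"obius pull-back of $g$, so $1/A$ would be the restriction of an affine function on $\R^4$. By $\T^2$-invariance, $A$ would be constant. Then \eqref{eq-polar} gives $\cos^2\!\psi=\cos^2\!r$, which fails at $r_*$.
\end{itemize}
A lens space is the quotient of $\Sph^3$ by a finite subgroup of $\T^2$ acting freely, so $\alpha_k$ and $\hat g_k$ descend to it. The subgroup acts freely on the circle $r=0$, and hence $D$ embeds in the quotient. This proves Theorem \ref{thm-sphere}.

\section{Lifting to closed manifolds}
\label{sec-lifting}

We now return to the solutions of Proposition \ref{prop-existence}. We prove the two cases of Theorem \ref{thm-class} and then deduce Theorem \ref{thm-topology}.

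\subsection{The case with fixed points}

Let $\Sigma=\Hyp^2/\Gamma$ be as in \S\ref{subsec-base}. If $\Gamma$ is infinite, let $h$ be given by Proposition \ref{prop-existence}. If $\Gamma$ is finite, take $h=2\sech^2\!\rho$, for which $f=2\sech\rho$ and \eqref{eq-reduced} is verified directly.

\begin{proposition}\label{prop-decay}
On each end of $\Sigma$ we have, for large $\rho$,
\[
    C^{-1}e^{-2\rho}\leq h\leq Ce^{-2\rho}, \qquad |\nabla h|\leq Ce^{-2\rho}.
\]
\end{proposition}

\begin{proof}
This is clear for finite $\Gamma$, so we work in a funnel. Lemma \ref{lem-interior} (i) shows that $m(R)=\sup_{\rho>R}h$ tends to zero. If $w=w(\rho)$, then at any point where $\nabla h=\nabla w\neq0$ we have
\begin{equation}\label{eq-radial}
    \mathcal Aw=\mu w''+w'\tanh\rho .
\end{equation}

\emph{The lower bound.} Let $w=\delta e^{-2\rho}$, with $\delta>0$ so small that $w<h$ on $\{\rho=1\}$. If $h-w$ were negative somewhere in $\{\rho>1\}$, it would have an interior minimum. At that point, \eqref{eq-nondiv} and \eqref{eq-radial} would give
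\[
    0>\mathcal Ah\geq\mathcal Aw=(4\mu-2\tanh\rho)\,w>0 .
\]
Hence $h\geq w$.

\emph{Decay at some exponential rate.} Let $E(R)=\int_{\rho>R}f^3$ for $R\geq1$. By \eqref{eq-f-bounds} and \eqref{eq-hardy}, we have $\|h\|_{L^{3/2}(\rho>R)}\leq2E(R)^{2/3}$. Testing \eqref{eq-reduced} with $\min\{1,(\rho-R)^+\}\,h$ gives
\begin{align*}
    E(R+1)&\leq2m(R)\int_{\rho>R}fh+\int_{R<\rho<R+1}fh\\
    &\leq4m(R)E(R)+2\big(E(R)-E(R+1)\big)^{1/3}E(R)^{2/3}.
\end{align*}
For large $R$, the ratio $q=E(R+1)/E(R)$ therefore satisfies $q\leq\frac12+2(1-q)^{1/3}$, so it stays below a constant less than $1$. Thus $E$ decays exponentially. By Lemma \ref{lem-interior} (i), there is $\kappa\in(0,1]$ such that $h\leq C_1e^{-2\kappa\rho}$.

\emph{The upper bound.} Put $\epsilon=\kappa^2/50$, choose $R\geq2$ with $C_1e^{-2\kappa R}<\epsilon$, and write $s=\rho-R\geq0$. For $0\leq\delta\leq\epsilon$ consider
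\[
    w=w_\delta=\epsilon\,(2e^{-2s}-e^{-3s})+\delta e^{-\kappa s}.
\]
Direct differentiation gives
\[
    0<w\leq1, \qquad \kappa w\leq-w'\leq2w, \qquad |w''|\leq4w .
\]
Using $1-\tanh\rho\leq2e^{-2\rho}$ for the first term of $w$ and $\tanh\rho\geq\frac34$ for the second, we also get
\begin{equation}\label{eq-barrier}
    \tfrac12w''+w'\tanh\rho\leq-\epsilon e^{-3s}-\tfrac14\kappa\delta e^{-\kappa s}.
\end{equation}
We have $h<\epsilon e^{-2\kappa s}\leq w_\epsilon$. Let $\delta\geq0$ be the smallest number with $h\leq w_\delta$, and suppose that $\delta>0$. Since $he^{\kappa s}\to0$ at infinity and $h<w_0$ at $s=0$, the function $w=w_\delta$ touches $h$ from above at a point with $s>0$. At this point \eqref{eq-f-bounds} gives $\kappa w\leq f^2\leq3w$, and hence
\[
    0\leq\mu-\frac12=\frac{h^2}{2(2f^2-h^2)}\leq\frac{w}{2\kappa}.
\]
Combining \eqref{eq-nondiv}, \eqref{eq-radial} and \eqref{eq-barrier} with $w^2\leq8\epsilon^2e^{-4s}+2\delta^2e^{-2\kappa s}$, we obtain
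\begin{align*}
    0\leq\mathcal Aw+f^2w&\leq\tfrac12w''+w'\tanh\rho+\frac{5w^2}{\kappa}\\
    &\leq-\epsilon e^{-3s}\Big(1-\frac{40\epsilon}{\kappa}\Big)-\delta e^{-\kappa s}\Big(\frac\kappa4-\frac{10\delta}{\kappa}\Big)<0 .
\end{align*}
This is impossible. So $\delta=0$ and $h\leq2\epsilon e^{-2s}$. The bound on $\nabla h$ now follows from Lemma \ref{lem-interior} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class} (i)]
Define $\alpha$ on $M_0$ by \eqref{eq-ansatz}. Since $h>0$, it is a smooth solution of \eqref{eq-main} without zeros. By \eqref{eq-x-rho}, \eqref{eq-f-bounds} and Proposition \ref{prop-decay},
\[
    |\alpha|_g^2=x^{-2}f^2\leq x^{-2}(h^2+|\nabla h|)\leq C .
\]
By Lemma \ref{lem-regularity}, $\alpha$ extends continuously to $M$.

Suppose that it vanishes at a point $y\in F$. Near $y$ we have
\[
    |\diff h|_g=x^{-1}|\nabla h|\leq x^{-1}f^2=x\,|\alpha|_g^2=o(x).
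\]
Integration along a $g$-geodesic which leaves $y$ orthogonally to $F$ gives $h=o(x^2)$. This contradicts the lower bound in Proposition \ref{prop-decay}. Hence $\alpha$ has no zeros on $M$, and it is smooth by Lemma \ref{lem-regularity}.
\end{proof}

\subsection{The product case}

\begin{proof}[Proof of Theorem \ref{thm-class} (ii)]
The reflection exchanges two connected halves of $S$. Let $\Sigma$ be the closure of one of them, and let $h$ be given by Proposition \ref{prop-existence}. Extend $h$ to $S$ as an odd function. The extension solves \eqref{eq-reduced} weakly on $S$: even test functions give zero by symmetry, and odd ones restrict to elements of $\mathcal E$. By Lemma \ref{lem-interior} (i), $h$ is continuous on $S$.

Let $d$ be the distance from $\partial\Sigma$. On $\Sigma$, equation \eqref{eq-linear} gives $(\mathcal A+b\cdot\nabla)h\geq-C$. In a collar of $\partial\Sigma$ we have, for large $\lambda$,
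\[
    (\mathcal A+b\cdot\nabla)(1-e^{-\lambda d})\leq e^{-\lambda d}\big(-\tfrac12\lambda^2+C\lambda\big)<0 .
\]
Comparison with a large multiple of $1-e^{-\lambda d}$ yields $h\leq Cd$. Lemma \ref{lem-interior} (iii) then shows that $\nabla h$ is bounded.

Thus \eqref{eq-ansatz} defines a bounded weak solution $\alpha$ of \eqref{eq-main} on $S\times\Sph^1$, which is continuous by Lemma \ref{lem-regularity}. Since $\diff h=|\alpha|\star(\alpha-h\,\diff\theta)$, the function $h$ is of class $C^1$ on $S$. In the interior of $\Sigma$ we have $h>0$ and $\mathcal Ah\leq0$, so Hopf's boundary point lemma gives $\nabla h\neq0$ along $\partial\Sigma$. Therefore $\alpha$ has no zeros, and it is smooth by Lemma \ref{lem-regularity}.
\end{proof}

\subsection{Topological types}

\begin{proof}[Proof of Theorem \ref{thm-topology} (i)]
The sphere and the lens spaces are covered by Theorem \ref{thm-sphere}. Let $M$ be any other connected sum of $n$ copies of $\Sph^1\times\Sph^2$ and lens spaces $L(m_j,q_j)$, where $1\leq j\leq l$ and $m_j\geq2$. Then $\pi_2(M)\neq0$, so $M$ has no metric of constant curvature.

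We recall the classical construction of a flat conformal structure on $M$, carried out equivariantly. Identify $\Sph^3\setminus K$ with $\Hyp^2\times\Sph^1$ as in Lemma \ref{lem-base}. The group $\mathrm{Isom}^+(\Hyp^2)\times\Sph^1$ then acts by M\"obius transformations, and half-planes in $\Hyp^2$ correspond to round balls in $\Sph^3$. Choose half-planes $P_1^\pm,\dots,P_n^\pm,H_1,\dots,H_l$ with disjoint closures in the closed disc. Then choose:
\begin{itemize}[itemsep=0.1cm]
    \item hyperbolic isometries $\gamma_i$ which map the complement of $P_i^-$ onto $P_i^+$;
    \item rotations $\sigma_j$ by $2\pi/m_j$, with centres so deep in $H_j$ that every non-trivial power of $\sigma_j$ maps the closure of the complement of $H_j$ into the interior of $H_j$.
\end{itemize}
Let $G$ be generated by the elements $(\gamma_i,1)$ and $(\sigma_j,e^{2\pi\mathrm{i}q_j/m_j})$. By Klein's combination theorem \cite[Chapter VII]{Maskit}, $G$ is the free product of the corresponding cyclic groups. The quotient of its domain of discontinuity is the connected sum of the quotients for these cyclic groups, which is $M$. Rotation about $K$ descends to a conformal circle action with fixed points. Hence Theorem \ref{thm-class} (i) applies.

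To prove tightness, pass to the finite cover $M'$ defined by the kernel of the projection $G\to\Sph^1$. This kernel is torsion-free, so $M_0'=\Sigma'\times\Sph^1$ for a surface $\Sigma'$. The coordinate $\theta$ defines an open book on $M'$ with binding the fixed set, and its monodromy is the identity.

On each page, $\alpha$ restricts to $-f^{-1}\star\diff h$, and $\diff\alpha$ restricts to the positive area form $fh\,\mathrm{vol}_{\Sigma'}$. At a point of the binding, $\alpha$ is non-zero and rotation invariant, so it does not vanish on the tangent line of the binding. It is positive there for the boundary orientation, because $h$ is positive on the page and zero on its boundary. Thus the open book supports $\ker\alpha$. A contact structure supported by an open book with identity monodromy is Stein fillable, and hence tight \cite{GirouxICM}. An overtwisted disc in $M$ would lift to $M'$, so the contact structure on $M$ is tight.
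\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-topology} (ii)]
A closed oriented surface $S$ of genus $n$ is the double of a sphere with $n+1$ holes. The latter has a metric of constant curvature with geodesic boundary, so Theorem \ref{thm-class} (ii) applies.

The resulting contact structure is $\Sph^1$-invariant, with dividing set $\{h=0\}=\partial\Sigma$. By Giroux's criterion \cite[\S4]{GirouxCircle}, such a structure on $S\times\Sph^1$ is tight if $n=0$ and the dividing set is connected, or if $n\geq1$ and no component of its complement is a disc. These conditions hold here.

If $n\neq1$, then $S\times\Sph^1$ has no metric of constant curvature. Indeed, for $n=0$ it has non-trivial $\pi_2$. For $n\geq2$, its fundamental group has non-trivial centre and is not virtually abelian.

For $n=1$, take the flat annulus $\Sigma=[0,\pi]\times\R/\ell\Z$ with $\ell\geq1$. Suppose that the contact metric $\frac14f^2g$ on $\T^3$ has constant curvature. Then it is flat, so $f^{1/2}$ is harmonic and $f$ is constant. By \eqref{eq-reduced}, $h$ is a positive Dirichlet eigenfunction of $\Sigma$ with eigenvalue $f^2$. Hence $f=1$ and $\int_\Sigma f^3=\pi\ell$. On the other hand, applying \eqref{eq-energy} to a fixed function $w$ supported in a unit square bounds $\int_\Sigma f^3$ independently of $\ell$. So the curvature is not constant when $\ell$ is large.
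\end{proof}

\begin{remark}
Our proof that $\alpha$ has no zeros depends on the circle symmetry. We do not know whether every flat conformal structure on a closed oriented 3-manifold contains a contact metric. In particular, the method does not apply to closed hyperbolic manifolds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.

\bibitem{Blair} D. E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Progress in Mathematics 203, Birkh\"auser, 2010.

\bibitem{BlairSurvey} D. E. Blair, \emph{A survey of Riemannian contact geometry}, Complex Manifolds \textbf{6} (2019), 31--64.

\bibitem{BK} D. E. Blair and T. Koufogiorgos, \emph{When is the tangent sphere bundle conformally flat?}, J. Geom. \textbf{49} (1994), 55--66.

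\bibitem{BS} D. E. Blair and R. Sharma, \emph{Three-dimensional locally symmetric contact metric manifolds}, Boll. Un. Mat. Ital. A (7) \textbf{4} (1990), 385--390.

\bibitem{Borthwick} D. Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Progress in Mathematics 318, Birkh\"auser, 2016.

\bibitem{CPV} G. Calvaruso, D. Perrone and L. Vanhecke, \emph{Homogeneity on three-dimensional contact metric manifolds}, Israel J. Math. \textbf{114} (1999), 301--321.

\bibitem{CH} S. S. Chern and R. S. Hamilton, \emph{On Riemannian metrics adapted to three-dimensional contact manifolds}, Lecture Notes in Math. 1111, Springer, 1985, 279--308.

\bibitem{EGP} A. Enciso, W. Gerner and D. Peralta-Salas, \emph{Optimal metrics for the first curl eigenvalue on 3-manifolds}, arXiv:2305.06681.

\bibitem{FL} R. L. Frank and M. Loss, \emph{Existence of optimizers in a Sobolev inequality for vector fields}, Ars Inven. Anal. (2022).

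\bibitem{GilbargTrudinger} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem{GirouxCircle} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. \textbf{76} (2001), 218--262.

\bibitem{GirouxICM} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem{GG} H. Gluck and W. Gu, \emph{Volume-preserving great circle flows on the 3-sphere}, Geom. Dedicata \textbf{88} (2001), 259--282.

\bibitem{GT} F. Gouli-Andreou and N. Tsolakidou, \emph{Conformally flat contact metric manifolds with $Q\xi=\varrho\xi$}, Beitr\"age Algebra Geom. \textbf{45} (2004), 103--115.

\bibitem{Maskit} B. Maskit, \emph{Kleinian groups}, Grundlehren der mathematischen Wissenschaften 287, Springer, 1988.

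\bibitem{Mederski} J. Mederski, \emph{Critical curl extremals and the hyperbolic plane}, arXiv:2610.41804.

\bibitem{PS} D. Peralta-Salas and R. Slobodeanu, \emph{Contact structures and Beltrami fields on the torus and the sphere}, arXiv:2004.10185.

\bibitem{Serrin} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. \textbf{111} (1964), 247--302.

\bibitem{Tanno} S. Tanno, \emph{Locally symmetric K-contact Riemannian manifolds}, Proc. Japan Acad. \textbf{43} (1967), 581--583.

\bibitem{Tolksdorf} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Uraltseva} N. N. Ural'tseva, \emph{Degenerate quasilinear elliptic systems}, Zap. Nauchn. Sem. LOMI \textbf{7} (1968), 184--222.

\bibitem{WZ1} G. Wang and M. Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.

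\bibitem{WZ2} G. Wang and M. Zhang, \emph{The curl-Yamabe problem}, arXiv:2609.13998.

\end{thebibliography}

\end{document}
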